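\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\RKK}{\mathrm{RKK}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\summ}{\mathrm{sum}}
\newcommand{\one}{\mathbf 1}
\newcommand{\EG}{\mathcal EG}
\newcommand{\cA}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Comp}{\mathbb K}

\begin{document}
\title{Kasparov duals for equivariant absolute neighbourhood retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the first and second Poincar\'e duality isomorphisms in equivariant Kasparov theory for every proper action of a locally compact groupoid on an equivariant absolute neighbourhood retract. Emerson and Meyer proved them for bundles of smooth manifolds.

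We need neither smoothness nor finite dimension, so the theorem covers a universal proper space of any second countable Hausdorff groupoid with Haar system. Hence every such groupoid has a Dirac morphism with proper source. Its Baum--Connes assembly map is a localisation and is invertible for proper coefficients.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Poincar\'e duality exchanges K-theory and K-homology between a closed smooth manifold and its tangent bundle. Smoothness provides a convenient dual, but duals exist without it: a compact neighbourhood retract in Euclidean space has a Spanier--Whitehead dual. For actions of groupoids this route is closed, because there may be too few equivariant vector bundles to embed into. Moreover, the universal proper space of a groupoid often has no finite-dimensional model.

Here we show that the neighbourhood retract property suffices nevertheless. Let $G$ be a locally compact groupoid with Haar system and object space $Z$. Let $X$ be a proper $G$-space that is an equivariant absolute neighbourhood retract, or \emph{$G$-ANR} (Definition~\ref{def:ANR}). Our main result, Theorem~\ref{the:main}, provides a $G\ltimes X$-$C^*$-algebra $P$ and a class $D\in\KK^G_0(P,C_0(Z))$ that induce isomorphisms
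\begin{align}
\KK^{G\ltimes X}_*(A,C_0(X)\otimes_Z B)&\cong\KK^G_*(P\otimes_X A,B),\label{eq:first}\\
\KK^{G\ltimes X}_*(A,B\otimes_Z P)&\cong\KK^G_*(A,B)\label{eq:second}
\end{align}
for all $G$-$C^*$-algebras $B$ and all strongly locally trivial $G\ltimes X$-$C^*$-algebras $A$. The variants with $G$-compact supports hold as well. In the language of Heath Emerson and Ralf Meyer~\cite{EM}, \emph{every $G$-ANR has a local symmetric Kasparov dual}.

Both isomorphisms originate in the work of Gennadi Kasparov~\cite{Ka}. Emerson and Meyer prove them when $X$ is a bundle of smooth manifolds with boundary and the action is fibrewise smooth \cite[Theorems 7.11 and 7.18]{EM}, extending~\cite{EEK}. Duals are also known for finite-dimensional simplicial complexes with group actions~\cite{EM06} and, non-equivariantly, for stratified pseudomanifolds~\cite{DL}. Without a groupoid action, Ulrich Bunke~\cite{Bu} has recently identified E-theory over a locally compact space with a category of sheaves, which makes Verdier duality available there. We work equivariantly and in Kasparov theory.

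The main new case is a universal proper $G$-space $\EG$, which may be chosen to be a $G$-ANR for \emph{every} $G$. The applications to the Baum--Connes assembly map in~\cite{EM} assume that $\EG$ has a dual. They now hold unconditionally (Theorem~\ref{the:EG}): the assembly map is a localisation, and it is invertible for proper coefficients. These two statements were known for groups \cite{CEM,KS,MN}, and the localisation approach of~\cite{MN} includes transformation groupoids. Christian B\"onicke and Valerio Proietti~\cite{BP} extended it to \'etale groupoids; see also~\cite{Mao}. Their argument and that of~\cite{MN} rely on slice theorems, which we do not need. Our dual is also an actual proper algebra, whereas the source of the Dirac morphism in \cite{MN,BP} only belongs to the localising subcategory generated by proper algebras. This answers the question in \cite[\S7]{MN} whether that source can be chosen proper.

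The proof has a formal part and an analytic part. The formal part starts from an \emph{approximate dual}. This consists of a class $D_0$ and a right inverse for it over $X$ that is supported near the diagonal. We show that one mapping telescope turns these data into a dual satisfying both \eqref{eq:first} and~\eqref{eq:second}. We use the calculus of kernels familiar from sheaf theory (compare~\cite{HM}) and the telescope of an idempotent from~\cite{BN}.

The analytic part builds an approximate dual from averages of operators over many tensor factors. Averages of even operators become central in the limit, as in mean-field theory~\cite{RW}. Normalised sums of odd operators satisfy Clifford relations, as in the fermionic central limit theorem~\cite{Hu}. The limit algebra has a proper ideal, which carries $D_0$. The idea of obtaining a Dirac class from a deformation of an infinite-dimensional Clifford algebra, and of using nuclearity and properness to reach Kasparov theory, is due to Nigel Higson and Kasparov~\cite{HK}. Jean-Louis Tu adapted it to groupoids~\cite{Tu2}. Their proper algebras come from proper affine actions on Hilbert spaces. Ours comes from the regular representation.

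Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:approx} treats approximate duals. Section~\ref{sec:ANR} states and proves the main theorem, and Section~\ref{sec:EG} applies it to universal proper actions.

\subsection{Some standing assumptions}

Groupoids and the spaces they act on are locally compact, Hausdorff and second countable. We fix a groupoid $G$ with object space $Z$, source map $s$ and range fibres $G^z$, and a left Haar system written $\int_{G^z}\dots dg$. Algebras in Kasparov groups are complex and separable, and tensor products are maximal. Coefficient algebras may be graded; the algebras we construct are trivially graded.

\section{Preliminaries on proper actions and Kasparov theory}
\label{sec:prelim}

\subsection{Equivariant neighbourhood retracts}

Let $W$ be a proper $G$-space. Its orbit space is locally compact and metrisable, and the quotient map is open. We use the following standard consequences (compare \cite[\S6]{Tu1}).

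\begin{itemize}
\item[(P1)] An invariant lower semicontinuous function $W\to(0,\infty]$ is strictly larger than some invariant continuous function $W\to(0,1)$. An invariant open neighbourhood of a closed invariant subset contains a closed invariant neighbourhood.
\item[(P2)] There are $c_n,\chi_n\in C_c(W)$ with $c_n\ge0$, $0\le\chi_n\le1$ and $\chi_nc_n=c_n$, such that the family $(G\cdot\operatorname{supp}\chi_n)$ is locally finite and $\sum_n\int c_n(g^{-1}w)\,dg=1$ for all $w$. The supports may be chosen subordinate to any family of open sets whose saturations cover $W$.
\end{itemize}
We call $c=\sum c_n$ a \emph{cut-off function}.

\begin{definition}\label{def:ANR}
A proper $G$-space $X$ is a \emph{$G$-ANR} if, for each proper $G$-space $W$ and closed invariant subset $W_0$, each $G$-map $W_0\to X$ extends to a $G$-map on an invariant neighbourhood of $W_0$.
\end{definition}

This property passes to invariant open subsets, to equivariant retracts, and to products with ordinary locally compact ANRs. For trivial $G$ it holds for topological manifolds, locally finite CW-complexes and Hilbert cube manifolds.

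\begin{example}
The smooth bundles treated in~\cite{EM} are $G$-ANRs. By attaching a collar, we reduce to a bundle without boundary that carries a complete invariant fibrewise Riemannian metric \cite[Lemmas 7.6 and 7.9]{EM}. Given $f\colon W_0\to X$, Tietze's Theorem in charts provides local, non-equivariant extensions $f_n$ over $Z$. Shrink $W$ and choose $c_n$ as in (P2), supported in the domain of $f_n$. Then
\[
w\mapsto\sum_n\int c_n(g^{-1}w)\,\delta_{gf_n(g^{-1}w)}\,dg
\]
is a continuous equivariant family of probability measures on the fibres of $X$. As $w$ tends to $w_0\in W_0$, their supports shrink to $f(w_0)$. Their Riemannian centres of mass~\cite{Kar} therefore extend $f$ to an invariant neighbourhood of $W_0$.
\end{example}

We use a variant of the model for $\EG$ in \cite{KS,Tu1}. Let $\Sigma=G\times\N^2$, with the left translation action and fibres $\Sigma_z=G^z\times\N^2$. Let $M$ be the space of pairs $(z,\mu)$, where $\mu$ is a positive measure on $\Sigma_z$ of mass at most~$1$. We topologise $M$ as a closed subset of the product of $Z$ with the weak$^*$ compact dual ball of $C_0(\Sigma)$. Thus $M$ is a $G$-space and $M\to Z$ is a proper map with convex fibres $M_z$. Let $\EG\subseteq M$ be the open subset where the mass exceeds $1/2$. We often write $\mu$ for $(z,\mu)$.

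\begin{lemma}\label{lem:EG}
The space $\EG$ is a universal proper $G$-space and a $G$-ANR.
\end{lemma}

\begin{proof}
For a compact subset of $\EG$, there is a compact set $\Sigma'\subseteq\Sigma$ to which all its members give mass greater than $1/2$. If $g$ moves one member to another, then $g\Sigma'$ meets $\Sigma'$. So the action is proper. A cut-off function on a proper $G$-space defines a $G$-map $w\mapsto c(g^{-1}w)\,dg$ to $\EG$, using one copy of $G$ in $\Sigma$. Any two $G$-maps to $\EG$ are linearly homotopic. Thus $\EG$ is universal.

Let $f\colon W_0\to\EG$ be a $G$-map. Measures of mass less than $1$ with densities in $C_c(\Sigma)$ are dense in each $M_z$ and extend to local sections of $M$. So $z\mapsto M_z$ is lower semicontinuous, with compact convex values in a metrisable dual ball. Michael's Selection Theorem~\cite{Mi} extends $f$ to a continuous map $f'\colon W\to M$ over $Z$. Then $w\mapsto\int c(g^{-1}w)\,gf'(g^{-1}w)\,dg$ is an equivariant extension. It maps an invariant neighbourhood of $W_0$ to $\EG$.
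\end{proof}

\subsection{Functors between Kasparov categories}

For a $G$-space $W$, we write $\KK_W=\KK_0^{G\ltimes W}$ for Le Gall's theory~\cite{LG}, and $\one_W=C_0(W)$. Kasparov products are written as compositions. A $G$-map $f\colon W\to W'$ gives a pull-back functor $f^*$ and a forgetful functor $f_!$. These satisfy base change and the projection formula, naturally for Kasparov morphisms. If $f$ is a proper map, then the canonical homomorphism $A\to f_!f^*A$ induces an adjunction
\begin{equation}\label{eq:adj}
\KK_W(f^*A,C)\cong\KK_{W'}(A,f_!C)
\end{equation}
by \cite[Proposition 5.1]{EM}.

The trivially graded algebras form a triangulated category whose countable coproducts are direct sums. Its exact triangles are those isomorphic to mapping cone triangles. An extension is \emph{semi-split} if it has an equivariant completely positive contractive section. It then has a natural boundary class and gives an exact triangle. See \cite{PY} and \cite[\S1]{BP} for these facts.

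Fix a proper $G$-space $X$ with anchor map $p\colon X\to Z$. Let $\pi_1,\pi_2$ be the projections of $X^{(2)}=X\times_ZX$. For $G\ltimes X$-algebras $A,C$ and a $G\ltimes X^{(2)}$-algebra $K$, put
\[
C\star K=\pi_{2!}(\pi_1^*C\otimes K),\qquad
K\star A=\pi_{1!}(K\otimes\pi_2^*A),\qquad
\langle C,A\rangle=p_!(C\otimes_XA),
\]
with the first two tensor products over $X^{(2)}$. These are bifunctors on Kasparov categories that commute with tensoring over $Z$ by $G$-algebras. There is an isomorphism
\begin{equation}\label{eq:transpose}
\langle C\star K,A\rangle\cong\langle C,K\star A\rangle,
\end{equation}
natural in all three variables, because both sides are the $G$-algebra $\pi_1^*C\otimes K\otimes\pi_2^*A$. If $\Delta$ denotes $C_0(X)$ placed on the diagonal, then $C\star\Delta=C$ and $\Delta\star A=A$. For a $G\ltimes X$-algebra $P$, we have
\[
C\star\pi_2^*P=p_!C\otimes P,\qquad \pi_2^*P\star A=p^*\langle P,A\rangle.
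\]

A class $D\in\KK_Z(p_!P,\one_Z)$ gives the two duality maps of~\cite{EM}:
\begin{align}
\PD^*&\colon\KK_X(A,p^*B)\to\KK_Z(\langle P,A\rangle,B),& f&\mapsto(D\otimes\id_B)\circ\langle\id_P,f\rangle,\label{eq:PD1}\\
\PD_2&\colon\KK_X(A,B\otimes P)\to\KK_Z(p_!A,B),& f&\mapsto(\id_B\otimes D)\circ p_!f.\label{eq:PD2}
\end{align}
Other degrees are obtained by suspending $B$.

To treat support conditions at the same time, we allow $A$ to be a \emph{pro-object}, that is, a projective system $(A_i)$ in the Kasparov category. Morphisms from $(A_i)$ to $(A'_j)$ are elements of $\varprojlim_j\varinjlim_i\KK_X(A_i,A'_j)$. Functors, natural transformations and adjunctions extend to pro-objects. The main example is the system $(A|_Y)_Y$ of restrictions of an algebra to the $G$-compact subsets $Y\subseteq X$. For it, \eqref{eq:PD1} and~\eqref{eq:PD2} are the inductive limits of the maps for the algebras $A|_Y$.

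\section{Approximate duals}
\label{sec:approx}

\begin{definition}
A \emph{thickening} of $X$ is a $G$-space $W$ that contains $X$ as a closed invariant subspace, with two proper $G$-retractions $k_1,k_2\colon W\to X$. We require a $G$-homotopy $h_t\colon W\to W$ from $h_0=k_1$ to $h_1=\id_W$ with $k_1h_t=k_1$ and $h_t|_X=\id_X$.

View $K=C_0(W)$ as an algebra over $X^{(2)}$ through $(k_1,k_2)$, and let $\res\colon K\to\Delta$ be restriction to $X$. An \emph{approximate dual} consists of a thickening, a trivially graded $G\ltimes X$-algebra $P_0$, and classes
\[
D_0\in\KK_Z(p_!P_0,\one_Z),\qquad\theta\in\KK_{X^{(2)}}(K,\pi_2^*P_0)
\]
such that
\begin{equation}\label{eq:axiom}
p^*D_0\circ(\theta\star\id)=\res\star\id\qquad\text{in }\KK_X(K\star\one_X,\one_X).
\end{equation}
\end{definition}

Fix an approximate dual for the rest of this section. Applying $\langle C,-\rangle$ to~\eqref{eq:axiom} and using~\eqref{eq:transpose}, we get
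\begin{equation}\label{eq:counit}
(\id_{p_!C}\otimes D_0)\circ p_!(\id_C\star\theta)=p_!(\id_C\star\res)
\end{equation}
for every $C$. Let $R=P_0\star K$, and define $\sigma,\tau\in\KK_X(R,P_0)$ by
\[
\sigma=\id_{P_0}\star\res,\qquad \tau=(D_0\otimes\id_{P_0})\circ(\id_{P_0}\star\theta).
\]
Equation~\eqref{eq:counit} for $C=P_0$ implies
\begin{equation}\label{eq:coequalise}
D_0\circ p_!\tau=(D_0\otimes D_0)\circ p_!(\id_{P_0}\star\theta)=D_0\circ p_!\sigma.
\end{equation}
The pair $(\sigma,\tau)$ will measure the failure of both dualities for $P_0$.

\subsection{Locally constant coefficients}

Following \cite[Definition 7.13]{EM}, we call a $G\ltimes X$-algebra $A$ \emph{strongly locally trivial} if, over some invariant open neighbourhood of the diagonal, there is an equivariant isomorphism $\pi_1^*A\cong\pi_2^*A$ of $C^*$-algebra bundles that is the identity on the diagonal. We let the neighbourhood depend on $A$. All algebras $p^*B$ are examples.

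Call a pro-object $A$ \emph{locally constant} if there is an invertible $\phi\in\KK_W(k_1^*A,k_2^*A)$ that restricts to the identity over $X$.

\begin{lemma}\label{lem:constant}
If $A$ is strongly locally trivial, then $A$ and $(A|_Y)_Y$ are locally constant.
\end{lemma}

\begin{proof}
Let $\alpha\colon\pi_1^*A\cong\pi_2^*A$ be defined over $U'$. The action on $W$ is proper because $W$ maps to $X$. By compactness of $[0,1]$ and (P1), there is a continuous invariant function $d\colon W\to(0,1)$ with $(k_2h_t(w),k_2h_{t'}(w))\in U'$ for $|t-t'|\le d(w)$. Put $f_n(w)=k_2h_{\min(1,nd(w))}(w)$, so that $f_0=k_1$. Pulling $\alpha$ back along $(f_n,f_{n+1})$ gives $f_n^*A\cong f_{n+1}^*A$. Locally on $W$ and for large $n$, we have $f_n=k_2$ and this isomorphism is the identity. So the infinite composite is an equivariant isomorphism of $C^*$-algebras $k_1^*A\cong k_2^*A$ over $W$. It is the identity over $X$.

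Since $k_1$ and $k_2$ are proper, the sets $k_j^{-1}(Y)$ are cofinal among the $G$-compact subsets of $W$ for both $j=1$ and $j=2$. Hence this isomorphism also identifies the two pull-backs of $(A|_Y)_Y$.
\end{proof}

\begin{lemma}\label{lem:res}
Let $A$ be locally constant. Then $\res\star\id_A\colon K\star A\to A$ is invertible, and
\[
(\id_C\star\res)_*\colon\KK_X(A,C\star K)\to\KK_X(A,C)
\]
is bijective for every pro-object $C$.
\end{lemma}

\begin{proof}
The homotopy $h$ is proper because $k_1h_t=k_1$. It shows that restriction $k_{1!}k_1^*C\to C$ is invertible for every $C$. Now $k_{1!}\phi$ identifies $k_{1!}k_1^*A$ with $k_{1!}k_2^*A=K\star A$, compatibly with restriction to $X$. This proves the first claim.

Since $C\star K=k_{2!}k_1^*C$, the adjunction~\eqref{eq:adj} and $\phi$ give
\begin{multline*}
\KK_X(A,C\star K)\cong\KK_W(k_2^*A,k_1^*C)\cong\KK_W(k_1^*A,k_1^*C)\\
\cong\KK_X(A,k_{1!}k_1^*C)\cong\KK_X(A,C).
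\end{multline*}
Under either adjunction, composition with the restriction map becomes pull-back along $X\subseteq W$. As $\phi$ pulls back to the identity, the composite is $(\id_C\star\res)_*$.
\end{proof}

\subsection{The first duality}

Let $\Pi_1$ denote the map~\eqref{eq:PD1} for $(P_0,D_0)$. For locally constant $A$, define
\[
\Theta^0_A=(\theta\star\id_A)\circ(\res\star\id_A)^{-1}\colon A\to p^*\langle P_0,A\rangle,\qquad
\Lambda_1(y)=p^*y\circ\Theta_A^0
\]
for $y\in\KK_Z(\langle P_0,A\rangle,B)$. Both are natural for morphisms of locally constant pro-objects, and $\Theta^0_{p^*B}=\Theta^0_{\one_X}\otimes\id_B$.

\begin{proposition}\label{pro:first}
The morphism $\langle\sigma,\id_A\rangle$ is invertible, and
\[
\Lambda_1\Pi_1=\id,\qquad \langle\tau,\id_A\rangle^*=\langle\sigma,\id_A\rangle^*\circ\Pi_1\Lambda_1.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:transpose}, $\langle\sigma,\id_A\rangle=\langle\id_{P_0},\res\star\id_A\rangle$, which is invertible by Lemma~\ref{lem:res}. For $f\colon A\to p^*B$, naturality and~\eqref{eq:axiom} give
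\[
\Lambda_1\Pi_1(f)=p^*(D_0\otimes\id_B)\circ p^*\langle\id,f\rangle\circ\Theta^0_A
=p^*(D_0\otimes\id_B)\circ\Theta^0_{p^*B}\circ f=f.
\]
Using~\eqref{eq:transpose} for both $\theta$ and $\res$, we also get
\[
\Pi_1\Lambda_1(y)=y\circ(D_0\otimes\id_{\langle P_0,A\rangle})\circ\langle\id_{P_0},\Theta^0_A\rangle
=y\circ\langle\tau,\id_A\rangle\circ\langle\sigma,\id_A\rangle^{-1}.\qedhere
\]
\end{proof}

\subsection{The second duality}

Let $\Pi_2$ denote the map~\eqref{eq:PD2} for $(P_0,D_0)$. For locally constant $A$, Lemma~\ref{lem:res} gives a unique $w_A\colon A\to A\star K$ with $(\id_A\star\res)\circ w_A=\id_A$. The preimage of any $f\colon A\to C$ under $(\id_C\star\res)_*$ is then $(f\star\id_K)\circ w_A$. In particular, $w_A$ is natural in $A$. Define
\[
\widetilde\Theta^0_A=(\id_A\star\theta)\circ w_A\colon A\to p_!A\otimes P_0,\qquad
\Lambda_2(y)=(y\otimes\id_{P_0})\circ\widetilde\Theta^0_A
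\]
for $y\in\KK_Z(p_!A,B)$.

\begin{proposition}\label{pro:second}
The map $(\id_B\otimes\sigma)_*\colon\KK_X(A,B\otimes R)\to\KK_X(A,B\otimes P_0)$ is bijective, and
\[
\Pi_2\Lambda_2=\id,\qquad(\id_B\otimes\tau)_*=\Lambda_2\Pi_2\circ(\id_B\otimes\sigma)_*.
\]
\end{proposition}

\begin{proof}
Bijectivity is Lemma~\ref{lem:res} for $C=B\otimes P_0$. By~\eqref{eq:counit},
\[
\Pi_2\Lambda_2(y)=y\circ(\id\otimes D_0)\circ p_!(\id_A\star\theta)\circ p_!w_A
=y\circ p_!\bigl((\id_A\star\res)\circ w_A\bigr)=y.
\]
For $f\colon A\to B\otimes P_0$, bifunctoriality of $\star$ gives
\begin{align*}
\Lambda_2\Pi_2(f)&=(\id_B\otimes D_0\otimes\id_{P_0})\circ(p_!f\otimes\id_{P_0})\circ(\id_A\star\theta)\circ w_A\\
&=(\id_B\otimes D_0\otimes\id_{P_0})\circ(\id_{B\otimes P_0}\star\theta)\circ(f\star\id_K)\circ w_A\\
&=(\id_B\otimes\tau)\circ(f\star\id_K)\circ w_A.
\end{align*}
Finally, $(f\star\id_K)\circ w_A$ is the preimage of $f$ under $(\id_B\otimes\sigma)_*$.
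\end{proof}

\subsection{From an approximate dual to a dual}

\begin{theorem}\label{the:formal}
If $X$ has an approximate dual, then there are a trivially graded $G\ltimes X$-algebra $P$ and $D\in\KK_Z(p_!P,\one_Z)$ such that \eqref{eq:PD1} and~\eqref{eq:PD2} are bijective for all locally constant pro-objects $A$ and all $B$. The pair $(P,D)$ is part of a local symmetric Kasparov dual of dimension~$0$.
\end{theorem}

\begin{proof}
Let $I=C_0(\N)$, let $T\colon I\to I$ be the forward shift, and let $\summ\in\KK(I,\C)$ be the identity on each summand. Since $I$ is a coproduct of copies of $\C$, the sequence
\begin{equation}\label{eq:shift}
0\to I\xrightarrow{\id-T}I\xrightarrow{\summ}\C\to0
\end{equation}
is split exact in the Kasparov category. Choose an exact triangle over $X$,
\[
R\otimes I\xrightarrow{\ \delta\ }P_0\otimes I\xrightarrow{\ j\ }P\to(R\otimes I)[1],\qquad
\delta=\sigma\otimes\id-\tau\otimes T.
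\]
Equation~\eqref{eq:coequalise} gives $(D_0\otimes\summ)\circ p_!\delta=0$. So there is $D$ with $D\circ p_!j=D_0\otimes\summ$.

Both $F_1=\KK_Z(\langle-,A\rangle,B)$ and $F_2=\KK_X(A,B\otimes-)$ turn this triangle into a long exact sequence. Indeed, tensor products and forgetful functors preserve mapping cones, and inductive limits are exact.

Apply Proposition~\ref{pro:first} to the locally constant pro-object $A\otimes I$. It gives
\[
F_1(P_0\otimes I)\cong\KK_X(A\otimes I,p^*B)\oplus\ker\Lambda_1,
\]
and $T^*$ respects this decomposition by naturality. Identify $F_1(R\otimes I)$ with this group through $\sigma^*$. Then $\tau^*$ is the projection onto the first summand. So $\delta^*$ is $\id-T^*$ on the first summand and the identity on the second. By~\eqref{eq:shift}, $\delta^*$ is surjective, and $f\mapsto\Pi_1(f\otimes\summ)$ maps $\KK_X(A,p^*B)$ isomorphically onto its kernel. Surjectivity also holds for the suspension of $B$. Hence $j^*$ maps $F_1(P)$ isomorphically onto the same kernel. Since $j^*\PD^*(f)=\Pi_1(f\otimes\summ)$, the map $\PD^*$ is bijective.

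Similarly, Proposition~\ref{pro:second} for $B\otimes I$ gives
\[
F_2(P_0\otimes I)\cong\KK_Z(p_!A,B\otimes I)\oplus\ker\Pi_2.
\]
Identify $F_2(R\otimes I)$ with this group through $\sigma_*$. Then $\delta_*$ is $\id-T_*$ on the first summand and the identity on the second. So $\delta_*$ is injective in all degrees, and its image is the kernel of the surjection $\summ_*\Pi_2$. Hence $j_*$ is surjective with this kernel. Since $\PD_2\circ j_*=\summ_*\Pi_2$, the map $\PD_2$ is bijective.

Let $j_0\colon P_0\to P$ be the restriction of $j$ to the first summand, so that $D\circ p_!j_0=D_0$. Put
\[
\Theta_A=p^*\langle j_0,\id_A\rangle\circ\Theta_A^0,\qquad
\widetilde\Theta_A=(\id\otimes j_0)\circ\widetilde\Theta_A^0.
\]
The identities $\Lambda_1\Pi_1=\id$ and $\Pi_2\Lambda_2=\id$ show that the inverses of $\PD^*$ and $\PD_2$ are $y\mapsto p^*y\circ\Theta_A$ and $y\mapsto(y\otimes\id_P)\circ\widetilde\Theta_A$. Let $\Theta$ and $\widetilde\Theta$ be these classes for $A=\one_X$. For $A=p^*A_0$, we get their exterior products with $\id_{A_0}$. For $A=(C_0(Y))_Y$, we get factorisations of their restrictions to $G$-compact sets, by naturality for $\one_X\to(C_0(Y))_Y$.

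By \cite[Theorem 4.6]{EM}, the formula for the inverse of $\PD^*$ is equivalent to $(P,D,\Theta)$ being a Kasparov dual. By \cite[Theorems 6.4, 4.50 and 6.11]{EM}, the further conditions for a local symmetric dual are equivalent to the other isomorphisms just proved.
\end{proof}

\section{Duals for absolute neighbourhood retracts}
\label{sec:ANR}

\begin{theorem}\label{the:main}
Let $X$ be a $G$-ANR. Then $X$ has a local symmetric Kasparov dual $(P,D,\Theta,\widetilde\Theta)$ of dimension~$0$ with trivially graded $P$. For all strongly locally trivial $G\ltimes X$-$C^*$-algebras $A$ and all $G$-$C^*$-algebras $B$, the duality maps give the isomorphisms \eqref{eq:first} and~\eqref{eq:second}, as well as
\begin{align*}
\varinjlim_Y\KK_*^{G\ltimes X}(A|_Y,C_0(X)\otimes_ZB)&\cong\varinjlim_Y\KK_*^G(P\otimes_XA|_Y,B),\\
\varinjlim_Y\KK_*^{G\ltimes X}(A|_Y,B\otimes_ZP)&\cong\varinjlim_Y\KK_*^G(A|_Y,B),
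\end{align*}
where $Y$ runs through the $G$-compact subsets of $X$.
\end{theorem}

Neither hypothesis can simply be omitted. The Cantor set has no dual, and~\eqref{eq:first} may fail for an algebra concentrated at a point \cite[Corollary 5.10 and Example 4.41]{EM}.

By Lemma~\ref{lem:constant} and Theorem~\ref{the:formal}, it suffices to construct an approximate dual. This occupies the rest of the section.

\subsection{Thickenings and embeddings}

\begin{lemma}\label{lem:thick}
There are a closed invariant neighbourhood $U$ of the diagonal in $X^{(2)}$ and a thickening $W$ that contains $U$ as a closed invariant subspace, such that $(k_1,k_2)|_U$ is the inclusion map.
\end{lemma}

\begin{proof}
Choose $\chi_n$ for $X$ as in (P2), and let $X_n=\operatorname{supp}\chi_n$. Since the action is proper, $U_0=\bigcup_nG\cdot(X_n\times_ZX_n)$ is a closed invariant neighbourhood of the diagonal on which $\pi_1$ and $\pi_2$ are proper.

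The formulas $k_2(x,y,0)=x$, $k_2(x,y,1)=y$ and $k_2(x,x,t)=x$ define a $G$-map on a closed invariant subset of $X^{(2)}\times[0,1]$. Extend it to an invariant neighbourhood. By (P1), there is a closed invariant neighbourhood $U$ of the diagonal such that $k_2$ is defined on $U\times[0,1]$ and $(x,k_2(x,y,t))\in U_0$ there. Then $U\subseteq U_0$, and both $k_1(x,y,t)=x$ and $k_2$ are proper on $U\times[0,1]$.

Let $W$ be the mapping cylinder of the proper map $\pi_1\colon U\to X$, obtained by identifying $(x,y,0)$ with $x$. The maps $k_1,k_2$ descend to $W$. Define $h_t$ by scaling the last coordinate, and embed $U$ as $U\times\{1\}$.
\end{proof}

Let $u\colon G\to\mathrm U(H)$ be a strongly continuous homomorphism to the unitary group of a Hilbert space. If $\mathrm U(H)$ acts continuously on a $C^*$-algebra $C$, then $C_Z=C_0(Z,C)$ is a $G$-algebra.

\begin{lemma}\label{lem:embed}
There are a separable infinite-dimensional Hilbert space $H$ with such a homomorphism $u$, an equivariant $C_0(Z)$-linear positive contraction $\psi\colon C_0(\Sigma)\to\Comp(H)_Z$, and a continuous family of unit vectors $(\xi_x)_{x\in X}$ with $\xi_{gx}=u_g\xi_x$, such that
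\[
x\mapsto\mu_x=\langle\xi_x,\psi_{p(x)}(-)\xi_x\rangle
\]
is a closed equivariant embedding $X\to\EG$.
\end{lemma}

\begin{proof}
The Hilbert $C_0(Z)$-module $L^2(G)$ is full and countably generated, so $L^2(G\times\N)\cong C_0(Z,H)$ by \cite[Proposition 7.4]{La}. Left translation defines $u$.

Choose $\varphi_k\in C_c(X)$ with $\varphi_k\ge0$ such that the sets $\{\varphi_k>0\}$ form a basis for the topology. The invariant functions $\int\varphi_k(g^{-1}x)^2\,dg$ are continuous and bounded. Rescale so that their sum converges uniformly, and divide each $\varphi_k$ by the square root of this sum. Then $\xi_x(g,k)=\varphi_k(g^{-1}x)$ is a continuous equivariant family of unit vectors. Within a fibre of $X$, the line $\C\xi_x$ determines $x$, because $\xi_x$ is a non-negative continuous function and the Haar measures have full support.

Choose $\eta_k\in C_c(G\times\N)$ such that the multiples of the vectors $\eta_k(z)$ are dense in $H$ for each $z$. Define
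\[
V_k\colon L^2(G\times\N)\to L^2(G),\qquad(V_kv)(g)=\langle u_g\eta_k(s(g)),v(z)\rangle\quad\text{for }g\in G^z.
\]
This is a finite sum of convolution operators with compactly supported kernels. Hence it is adjointable and equivariant. Rescale the $\eta_k$ so that $\|V_k\|\le2^{-k-1}$. Then $V=(V_k)_{k\ge0}$ is an adjointable contraction. It is injective on each fibre, as we see by evaluating at units.

Let $T=(1-V^*V)^{1/2}$. On each fibre, $T^j\to0$ strongly and $\|VT^jv\|^2=\|T^jv\|^2-\|T^{j+1}v\|^2$. So $v\mapsto(V_kT^jv)_{k,j}$ is an isometry $H\to L^2(\Sigma_z)$. Let $\psi_z(f)$ be the compression of multiplication by $f$ along this isometry. For $f\in C_c(G\times\{(k,j)\})$, we have
\[
\psi_z(f)=T_z^j\Bigl(\int_{G^z}f(g)\,\bigl|u_g\eta_k(s(g))\bigr\rangle\bigl\langle u_g\eta_k(s(g))\bigr|\,dg\Bigr)T_z^j.
\]
This belongs to $\Comp(H)_Z$ as a function of $z$. Thus $\psi$ has the required properties, and each $\mu_x$ is a probability measure.

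The continuous densities of $\mu_x$ on $G^z\times\{(k,0)\}$ determine $|\langle\eta_k(z),\xi_x\rangle|$ for all $k$, and hence the line $\C\xi_x$. So $x\mapsto\mu_x$ is injective. If $x_n\to\infty$ and $p(x_n)$ converges, then $\xi_{x_n}$ is eventually orthogonal to $\eta(p(x_n))$ for each $\eta\in C_c(G\times\N)$. So $\xi_{x_n}\to0$ weakly, and $\mu_{x_n}\to0$ because $\psi$ takes compact values. Thus the continuous injection $X\to\EG$ is proper, and hence a closed embedding.
\end{proof}

Since $X$ is a $G$-ANR, we may fix an invariant open set $N\subseteq\EG$ containing all $\mu_x$, and a $G$-map $b\colon N\to X$ with $b(\mu_x)=x$.

\subsection{The mean-field extension}

Let $\hat H=\C\Omega\oplus(H\otimes\C^2)$ with a unit vector $\Omega$. Let $\mathbb M_2$ act on the second summand and by zero on $\Omega$. Put
\[
\cA=\Comp(\hat H)+\mathbb M_2,\qquad
\gamma=|\Omega\rangle\langle\Omega|+\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
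S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The algebra $\cA$ is unital and nuclear. The group $\mathrm U(H)$ acts continuously on it and fixes $\gamma$ and $S$. We call $a\in\cA$ \emph{even} or \emph{odd} if it commutes or anticommutes with $\gamma$, but treat $\cA$ as trivially graded in Kasparov theory. We identify $H$ with $H\otimes\C e_1$, so that $\Comp(H)$ consists of even elements of $\cA$.

The identity map and the composite $\cA\to\cA/\Comp(\hat H)=\mathbb M_2\subseteq\cA$ differ by compact operators. This pair of homomorphisms defines $\rho\in\KK_Z(\cA_Z,\one_Z)$. On the projections $(1+\gamma)/2$ and $(1-\gamma)/2$, the differences are $|\Omega\rangle\langle\Omega|$ and $0$. So $\rho$ restricts on $C^*(\gamma)$ to the class of the character $\gamma\mapsto1$.

Form the infinite tensor product $\bigotimes_{i\ge1}(\hat H,\Omega)$. Write $a_i$ for $a\in\cA$ acting on the $i$th factor. For $n\ge0$, let
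\[
\Gamma_n=\prod_{i>n}\gamma_i,\qquad\cA_n=\cA^{\otimes n}\otimes C^*(\Gamma_n),\qquad\Gamma=\Gamma_0.
\]
Then $\cA_n\subseteq\cA_{n+1}$ because $\Gamma_n=\gamma_{n+1}\Gamma_{n+1}$. Let $\rho_n\in\KK_Z((\cA_n)_Z,\one_Z)$ be the exterior product of $\rho^{\otimes n}$ with the character $\Gamma_n\mapsto1$. Our computation of $\rho$ on $C^*(\gamma)$ shows that
\begin{equation}\label{eq:rho}
\rho_{n+1}|_{\cA_n}=\rho_n.
\end{equation}

Let $\mathcal T$ be the algebra of bounded norm-continuous functions $f$ on $[0,\infty)$ with $f(0)=0$ and $f(t)\in\cA_{\lceil t\rceil}$. Let $J$ be the ideal of functions that vanish at infinity. Functions specified only for $t\ge1$ are extended by $f(t)=tf(1)$ on $[0,1]$. The cone extension
\begin{equation}\label{eq:cone}
0\to C_0((0,\infty),\cA_0)\to C_0((0,\infty],\cA_0)\to\cA_0\to0
\end{equation}
and the inclusion of its ideal into $J$ give a class $\partial_0\in\KK_1^G((\cA_0)_Z,J_Z)$.

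\begin{lemma}\label{lem:beta}
There is $\beta\in\KK_1^G(J_Z,\one_Z)$ with $\beta\circ\partial_0=\rho_0$.
\end{lemma}

\begin{proof}
Evaluation at the positive integers gives an extension
\[
0\to\bigoplus_{n\ge1}C_0((n-1,n),\cA_n)\to J\to\bigoplus_{n\ge1}\cA_n\to0.
\]
It is semi-split by piecewise linear interpolation. Up to sign, its connecting map sends a family of classes $y_n\in\KK_Z((\cA_n)_Z,\one_Z)$ to $(y_n-y_{n+1}|_{\cA_n})_n$. By~\eqref{eq:rho}, the suspension of $(\rho_n)_n$ extends to a class $\beta$ on $J_Z$. The inclusion $C_0((0,1),\cA_0)\to C_0((0,\infty),\cA_0)$ is a homotopy equivalence, and $\rho_1|_{\cA_0}=\rho_0$. So $\beta\circ\partial_0=\pm\rho_0$, and we adjust the sign.
\end{proof}

For $t\ge1$ and $i\ge1$, let
\[
\lambda_i(t)=t^{-1}\min\{1,\max\{0,t-i+1\}\}.
\]
These continuous weights have sum $1$, are at most $1/t$, and vanish for $i>\lceil t\rceil$. Define elements of $\mathcal T$ by
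\[
m(a)=\sum_i\lambda_ia_i\quad(a\text{ even}),\qquad
\Phi(a)=\sum_i\lambda_i^{1/2}\,\gamma_1\dotsm\gamma_{i-1}a_i\quad(a\text{ odd}).
\]
The Jordan--Wigner factors $\gamma_1\dotsm\gamma_{i-1}$ make summands with different indices anticommute. Hence
\begin{equation}\label{eq:Clifford}
\Phi(a)\Phi(a')+\Phi(a')\Phi(a)=m(aa'+a'a)\qquad\text{for }t\ge1.
\end{equation}
In particular, $\|\Phi(a)\|\le\|a\|$ for self-adjoint $a$, so $\Phi$ is a bounded linear map.

Let $Q\subseteq\mathcal T/J$ be the $C^*$-algebra generated by $\Gamma$ and all $m(a)$ and $\Phi(a)$. Let $E\subseteq\mathcal T$ be its preimage. We get an extension
\begin{equation}\label{eq:ext}
0\to J\to E\to Q\to0
\end{equation}
of separable $C^*$-algebras. The group $\mathrm U(H)$ acts continuously on it because $m$ and $\Phi$ are bounded and equivariant.

\begin{lemma}\label{lem:nuclear}
The elements $m(a)$ are central in $Q$, and $Q$ is nuclear.
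\end{lemma}

\begin{proof}
The operator $\Gamma$ commutes with $m(a)$ and anticommutes with $\Phi(a')$. In the commutators of $m(a)$ with $m(a')$ and with $\Phi(a')$, only terms with equal indices survive. Their norms at time $t$ are therefore at most
\[
2\|a\|\|a'\|\sum_i\lambda_i(t)^{3/2}\le2\|a\|\|a'\|\,t^{-1/2}.
\]
So $m(a)$ is central in $Q$.

Consider the subalgebra generated by $\Gamma$, all $m(a)$, and $l$ self-adjoint elements $\Phi(a')$. By~\eqref{eq:Clifford}, its image in any irreducible representation is spanned by $2^{l+1}$ ordered monomials. So it is subhomogeneous. These subalgebras form a directed family with dense union in $Q$.
\end{proof}

By the Choi--Effros Theorem~\cite{CE}, \eqref{eq:ext} has a completely positive contractive section $\ell\colon Q\to E$. It need not be equivariant.

\subsection{Construction of the Dirac class}

We now make $Q_Z$ an algebra over $M$. A version of the Bernstein polynomials lifts this structure equivariantly to $E_Z$.

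\begin{lemma}\label{lem:Bernstein}
There is an equivariant $C_0(Z)$-linear positive contraction $\Psi\colon C_0(M)\to E_Z$ that induces an essential $*$-homomorphism from $C_0(M)$ to the centre of $Q_Z$. Over $z\in Z$, this homomorphism maps the function $\mu\mapsto\mu(f)$ to $m(\psi_z(f))$ for $f\in C_0(\Sigma)$.
\end{lemma}

\begin{proof}
Extend $\psi_z$ to a unital completely positive map $\psi_z^+\colon C(\Sigma_z^+)\to\cA$ on the one-point compactification. Put $\delta_\infty=0$. For $F\in C_0(M)$, $t\ge1$ and an integer $n\ge t$, define
\[
\Psi(F)(z,t)=(\psi_z^+)^{\otimes n}\Bigl((y_1,\dots,y_n)\mapsto F\bigl(z,\textstyle\sum_i\lambda_i(t)\delta_{y_i}\bigr)\Bigr).
\]
This does not depend on $n$. It is positive, contractive, equivariant and $C_0(Z)$-linear in $F$.

Let $F(z,\mu)=a(z)\mu(f_1)\dotsm\mu(f_l)$ with $a\in C_0(Z)$, $f_j\in C_0(\Sigma)$ and $l\ge0$. Expanding the product gives
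\[
\Psi(F)(z,t)=a(z)\sum_{i_1,\dots,i_l}\lambda_{i_1}(t)\dotsm\lambda_{i_l}(t)\bigotimes_{i=1}^n\psi_z^+\Bigl(\prod_{j:\,i_j=i}f_j\Bigr),
\]
which is continuous in $(z,t)$. The terms with distinct indices agree with the corresponding terms of $a(z)\,m(\psi_zf_1)\dotsm m(\psi_zf_l)$. The remaining terms have total weight at most $l^2/t$. So the two expressions differ by an element of $J_Z$. Such functions $F$ span a dense $*$-subalgebra of $C_0(M)$ by the Stone--Weierstra\ss{} Theorem. The assertions now follow from Lemma~\ref{lem:nuclear}; the case $l=0$ shows that the homomorphism is essential.
\end{proof}

Let
\[
P_0=C_0(N)\cdot Q_Z.
\]
This is an invariant ideal in $Q_Z$, and a $G\ltimes X$-algebra through $b\colon N\to X$.

\begin{lemma}\label{lem:semisplit}
The restriction of the extension $0\to J_Z\to E_Z\to Q_Z\to0$ to $P_0$ is semi-split.
\end{lemma}

\begin{proof}
Choose $c_n,\chi_n\in C_c(N)$ as in (P2). For $g\in G^z$, let $e_{n,g}=g\cdot\Psi(c_n)(s(g))\in E$ and $\chi_{n,g}(\mu)=\chi_n(g^{-1}\mu)$. For $a\in C_c(N)\cdot P_0$, define
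\[
\ell'(a)(z)=\sum_n\int_{G^z}e_{n,g}^{1/2}\;g\cdot\ell\bigl(g^{-1}\cdot(\chi_{n,g}\,a(z))\bigr)\;e_{n,g}^{1/2}\,dg.
\]
By (P2) and properness, only finitely many $n$ contribute, and the integrands are continuous and supported in compact sets $G_n\subseteq G$. So $\ell'(a)\in E_Z$. The map $\ell'$ is completely positive and $C_0(Z)$-linear. It is equivariant by invariance of the Haar system.

The Cauchy--Schwarz inequality and the equivariance of $\Psi$ give
\[
\|\ell'(a)(z)\|\le\|a\|\,\Bigl\|\sum_n\int_{G_n\cap G^z}e_{n,g}\,dg\Bigr\|
=\|a\|\,\Bigl\|\Psi_z\Bigl(\sum_n\int_{G_n\cap G^z}c_n(g^{-1}\,\cdot\,)\,dg\Bigr)\Bigr\|\le\|a\|.
\]
So $\ell'$ extends to a completely positive contraction on $P_0$. The image of $e_{n,g}$ in $Q$ is the central element $c_n(g^{-1}\,\cdot\,)$, and $c_n\chi_n=c_n$. Hence $\ell'(a)$ maps to $a$ by (P2).
\end{proof}

Let $\partial\in\KK_1^G(p_!P_0,J_Z)$ be the boundary class of this restricted extension. We define
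\[
D_0=\beta\circ\partial\in\KK_Z(p_!P_0,\one_Z).
\]

\subsection{Verifying the condition for an approximate dual}

It remains to construct $\theta$ and to prove~\eqref{eq:axiom}. Let $q_x\in\Comp(H)$ be the projection onto $\C\xi_x$. Let $v_x\in\cA$ be the even symmetry that exchanges $\Omega$ and $\xi_x$ and fixes their orthogonal complement. Then $v_xSv_x$ is odd and self-adjoint, with square $1-q_x$. Put
\[
F_x=\Phi(v_xSv_x)\in Q.
\]
This family is norm-continuous, equivariant and self-adjoint, and it anticommutes with $\Gamma$. By~\eqref{eq:Clifford},
\begin{equation}\label{eq:square}
F_x^2=1-m(q_x).
\end{equation}

Take $U$ and $W$ from Lemma~\ref{lem:thick}, and let $U^\circ$ be the interior of $U$. The algebra $C_0(X,Q)=p^*Q_Z$ is an algebra over $X\times_ZM$. Let $L$ be its ideal for the invariant open set
\[
O=\{(x,\mu)\in X\times_ZN\mid(x,b(\mu))\in U^\circ\}.
\]
Equivalently, $L=C_0(U^\circ)\cdot\pi_2^*P_0$.

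Let $\mathcal S$ be the weak$^*$ compact space of positive functionals on $\Comp(H)$ of norm at most $1$. The pairs $(x,\omega)\in X\times\mathcal S$ with $(x,\omega\circ\psi_{p(x)})\notin O$ form a closed invariant set. On this set we have $\omega(q_x)<1$, because $\omega(q_x)=1$ forces $\omega\circ\psi_{p(x)}=\mu_x$. Since $\mathcal S$ is compact, the infimum of $1-\omega(q_x)$ over such $\omega$ is a positive, invariant, lower semicontinuous function of $x$. By (P1), there is a continuous invariant function $\varepsilon\colon X\to(0,1)$ with
\begin{equation}\label{eq:gap}
(x,\omega\circ\psi_{p(x)})\notin O\quad\Longrightarrow\quad1-\omega(q_x)>\varepsilon(x)^2.
\end{equation}
Let $\chi(t)=\max\{-1,\min\{1,t\}\}$ and $F'_x=\chi(F_x/\varepsilon(x))$. Then $F'$ is an invariant self-adjoint multiplier of $C_0(X,Q)$ that anticommutes with $\Gamma$. We claim that
\begin{equation}\label{eq:compact}
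C_0(X)\cdot(1-F'^2)\subseteq L.
\end{equation}
An irreducible representation of $C_0(X,Q)$ is given by a point $x$ and an irreducible representation $\pi$ of $Q$. By Lemma~\ref{lem:nuclear}, $\pi\circ m$ restricts to a functional $\omega\in\mathcal S$. By Lemma~\ref{lem:Bernstein}, the representation lies over $(x,\omega\circ\psi_{p(x)})$. If it vanishes on $L$, then this point is outside $O$. In that case, \eqref{eq:square} and~\eqref{eq:gap} give $\pi(F'_x)^2=1$. This proves~\eqref{eq:compact}.

View $L$ as a Hilbert $\pi_2^*P_0$-module, graded by left multiplication with $\Gamma$. Let $C_0(W)$ act by restriction to $U$ and the $C_0(U^\circ)$-structure on $L$. This action is $C_0(X^{(2)})$-linear and commutes with $F'$. Since $C_0(W)=C_0(W)\cdot k_1^*C_0(X)$, equation~\eqref{eq:compact} shows that $(L,F')$ is an equivariant Kasparov cycle. Let
\[
\theta=[L,F']\in\KK_{X^{(2)}}(K,\pi_2^*P_0).
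\]

The inverse of $\res\star\id\colon K\star\one_X\to\one_X$ is $k_1^*\colon C_0(X)\to C_0(W)$. So~\eqref{eq:axiom} says that $p^*D_0\circ\Theta^0=\id$, where $\Theta^0\in\KK_X(\one_X,p^*p_!P_0)$ is the class of $(L,F')$ with $C_0(X)$ acting through the first coordinate.

Let $i\colon p^*p_!P_0\to C_0(X,Q)$ be the inclusion. By~\eqref{eq:compact}, the Hilbert module
\[
\{f\in C([0,1],C_0(X,Q))\mid f(0)\in L\}
\]
with the constant operator $F'$ is a homotopy from $i\circ\Theta^0$ to the cycle $(C_0(X,Q),F')$. Since $Q$ is unital, we may now scale $F'$ to zero. Thus
\[
i\circ\Theta^0=[e_+]-[e_-],\qquad e_\pm=(1\pm\Gamma)/2\in\cA_0.
\]

The pull-back of the whole extension~\eqref{eq:ext} to $X$ is semi-split. Indeed, for a cut-off function $c$ on $X$, an equivariant section is given over $x$ by $a\mapsto\int c(g^{-1}x)\,g\cdot\ell(g^{-1}\cdot a)\,dg$. Let $\partial_X$ be its boundary class. Naturality gives $p^*\partial=\partial_X\circ i$. The cone extension~\eqref{eq:cone} maps to~\eqref{eq:ext}, so $\partial_X$ restricts to $p^*\partial_0$ on $\cA_0$. Lemma~\ref{lem:beta} now yields
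\[
p^*D_0\circ\Theta^0=p^*\beta\circ\partial_X\circ([e_+]-[e_-])=p^*\rho_0\circ([e_+]-[e_-])=\id,
\]
because $\rho_0$ is the character $\Gamma\mapsto1$. So $(W,P_0,D_0,\theta)$ is an approximate dual, and Theorem~\ref{the:main} is proved.\qed

\section{Duality for universal proper actions}
\label{sec:EG}

A $G$-$C^*$-algebra is \emph{proper} if it is an equivariant algebra over some proper $G$-space. In this section, coefficient algebras are trivially graded and $p$ is the anchor map of $\EG$.

\begin{theorem}\label{the:EG}
Let $G$ be any second countable, locally compact, Hausdorff groupoid with Haar system. Then $\EG$ has a local symmetric Kasparov dual $(P,D,\Theta,\widetilde\Theta)$, and the following statements hold.
\begin{enumerate}
\item The algebra $P$ is proper, $p^*D$ is invertible, and
\[
\KK^G_*(P\otimes_ZA,B)\cong\RKK^G_*(\EG;A,B)
\]
for all $G$-$C^*$-algebras $A$ and $B$.
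\item A $G$-$C^*$-algebra $A$ is $\KK^G$-equivalent to a proper one if and only if $D\otimes\id_A$ is invertible. These algebras form a localising subcategory, which is complementary to the kernel of $p^*$.
\item There is a natural isomorphism $\mathrm K^{\mathrm{top}}_*(G;B)\cong\mathrm K_*(G\ltimes(P\otimes_ZB))$ that identifies the Baum--Connes assembly map with the map induced by $D$.
\item The assembly map is an isomorphism for every proper coefficient algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
The dual exists by Lemma~\ref{lem:EG} and Theorem~\ref{the:main}. Emerson and Meyer derive the listed conclusions from the sole assumption that such a dual exists. In~\cite{EM}, statement~(1) is Theorems 4.6 and 4.32. The criterion and the complementarity in~(2) are Theorem 4.34 and Corollary 4.37. Statement~(3) is Theorem 6.12, and~(4) is Theorem 6.14. The subcategory in~(2) is localising because $P\otimes_Z-$ preserves exact triangles and countable direct sums.
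\end{proof}

By~(2), every object of the localising subcategory generated by the proper algebras is $\KK^G$-equivalent to a proper algebra. This applies to the sources of the Dirac morphisms in \cite{MN} and~\cite{BP}, and settles the question mentioned in the introduction.

\section{Conclusion and outlook}

Both duality isomorphisms follow from an extension property of the space, with no smooth structure, triangulation or bound on the dimension. The Lefschetz map and Euler characteristic of \cite[Definition 4.26]{EM} are therefore defined for all $G$-ANRs.

Our dual is less explicit than the tangent bundle. Duals are unique up to $\KK^G$-equivalence \cite[Proposition 4.9]{EM}, so the geometric models remain available for computations wherever they exist. It would be useful to find similarly small models for actions on topological manifolds. We have not treated real $C^*$-algebras.

Finally, the inverse $\Theta$ of $D$ exists only after pulling back to $\EG$. We make no claim that it lifts to a dual Dirac class in $\KK^G$, which is what the injectivity arguments of the dual Dirac method require.

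\end{document}
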